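\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\title{On the inviscid Boussinesq system beyond the Yudovich class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\subjclass[2020]{35Q35, 76B03, 76B47}
\keywords{2D inviscid Boussinesq system, vortex patches, unbounded vorticity, Gevrey regularity}
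\begin{abstract}
We prove local well-posedness for the planar inviscid Boussinesq system when the vorticity and the density gradient are unbounded, but regular along a family of curves. H\"older regularity along the curves is enough if the $L^p$ norms grow at most linearly in $p$. This extends the vortex patch theorems of Hassainia and Hmidi. For layers with an $L^p$ profile, $1\le p<\infty$, tangential regularity of Gevrey class $p$ is enough, so the density may have any positive H\"older exponent. Both thresholds are optimal: beyond them there is no uniform lifespan.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the planar Boussinesq system without viscosity or diffusion,
$$
\partial_tv+v\cdot\nabla v+\nabla P=\rho\,\vec e_2,\qquad \partial_t\rho+v\cdot\nabla\rho=0,\qquad \dv v=0,
$$
in which the density $\rho$ is carried by the velocity $v$ and acts on it through buoyancy. In terms of the vorticity $\omega=\partial_1v_2-\partial_2v_1$ it reads
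\begin{equation}\label{B}
\partial_t\omega+\dv(v\omega)=\partial_1\rho,\qquad \partial_t\rho+\dv(v\rho)=0,\qquad v=\nabla^\perp\Delta^{-1}\omega .
\end{equation}
By a solution we always mean a solution of \eqref{B} in the sense of distributions.

When $\rho$ is constant, \eqref{B} is the Euler equation. Yudovich \cite{Y1} solved it uniquely for $\omega_0\in L^1\cap L^\infty$. Chemin \cite{C} showed that H\"older regularity along a family of vector fields is propagated, and hence that $C^{1+\ep}$ vortex patches stay $C^{1+\ep}$. Less is known for unbounded vorticity. The theorem of \cite{Y2} lets $\|\omega_0\|_{L^p}$ grow like $\log p$, but not like a positive power of $p$, and Elgindi, Murray and Said \cite{EMS} treat certain algebraic singularities. At the other end of the scale, analytic vortex sheets are locally solvable \cite{SSBF}, and so are thin layers made of analytic curves, uniformly in their thickness \cite{BP,CLS,EFM}.

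For variable density, smooth data are covered by \cite{CN,D}, but Yudovich's argument breaks down. A bound on $\omega$ needs a bound on $\nabla\rho$, and $\nabla\rho$ is stretched by $\nabla v$, which $\|\omega\|_{L^\infty}$ does not control; see \cite{EM} for the resulting ill-posedness. Hassainia and Hmidi \cite{HH} obtained local well-posedness for a $C^{1+\ep}$ patch with a $C^{1+\ep}$ density, and more generally for bounded $\omega_0$ and $\nabla\rho_0$ with tangential H\"older regularity. They also treated singular patches when $\rho_0$ is constant near the singular set. Hmidi, Houamed and Zerguine \cite{HHZ} relaxed this to the vanishing of $\nabla\rho_0$ on that set. All these results assume $\omega_0,\nabla\rho_0\in L^\infty$.

Our aim is to find how far this assumption can be weakened. The first result is that a logarithmic singularity requires no extra tangential regularity.

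\begin{theorem}\label{T1}
Let $0<\ep'<\ep<1$ and $1<a<2$. Let $f\in C^{1+\ep}(\RR^2)$ equal $-1$ near infinity, with $\nabla f\ne0$ on $\{f=0\}$, and put $\Omega_0=\{f>0\}$. Let $g,h$ be smooth on $\RR\setminus\{0\}$, with $h$ continuous, $g(-1)=h(-1)=0$ and
$$
|g(s)|+|h'(s)|\le C\log(e+1/|s|).
$$
Take $\omega_0=g(f)$ and $\rho_0=\tilde\rho_0+h(f)$, where $\tilde\rho_0\in L^2\cap C^{1+\ep}$ and $\nabla\tilde\rho_0\in L^a$. Then for some $T>0$ the system \eqref{B} has a unique solution with
\begin{equation}\label{class}
\rho\in L^\infty([0,T],L^2),\qquad \omega,\nabla\rho\in L^\infty([0,T],L^a\cap L^3).
\end{equation}
The velocity and the density are log-Lipschitz, and the image of $\Omega_0$ by the flow is of class $C^{1+\ep'}$. If $g$ and $h'$ are bounded, they are Lipschitz and one may take $\ep'=\ep$.
\end{theorem}

\begin{remark}
The first theorem of \cite{HH} is the case $g=1_{(0,\infty)}$, $h=0$. The general statement is Theorem \ref{T4}. It allows any tangentially regular data with $\|\omega_0\|_{L^p}+\|\nabla\rho_0\|_{L^p}\le Cp$, which is outside the class of \cite{Y2} even for the Euler equation. It also allows the vector fields to degenerate, and so covers singular patches.
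\end{remark}

Stronger singularities can be paid for with Gevrey regularity along the curves. A curve is of Gevrey class $p$ if it has a regular parametrization whose $n$-th derivative is bounded by $C^{n+1}n!^p$.

\begin{theorem}\label{T2}
Let $1\le p<\infty$ and let $\Omega_0$ be bounded by a Jordan curve of Gevrey class $p$. Let $d$ be the signed distance to $\partial\Omega_0$, positive inside, and let $\delta>0$ be small enough for normal coordinates to be defined on $\{|d|\le\delta\}$. Let $g,h$ vanish on $(-\infty,-\delta]$ and be constant on $[\delta,\infty)$, with $h$ absolutely continuous and
$$
\int_I(|g|+|h'|)\le C|I|^{1-1/p}\qquad\text{for every interval }I\subset[-\delta,\delta].
$$
Then \eqref{B} has a local solution with data $\omega_0=g(d)$, $\rho_0=h(d)$, in which the curves $\{d=s\}$, $|s|\le\delta$, move with the fluid and remain of Gevrey class $p$. It is unique among the layered solutions of Definition \ref{D3}.
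\end{theorem}

\begin{remark}
The hypothesis holds if $g,h'\in L^p(-\delta,\delta)$. It also holds for the patch $\omega_0=1_{\Omega_0}$ with $\rho_0=\min(d_+,\delta)^\alpha$, for any $0<\alpha<1$, with $p=1/(1-\alpha)$. There is no smallness or stability condition. For $p=1$ the lifespan is uniform as the profiles concentrate to a vortex sheet or a density jump. The general statement is Theorem \ref{T5}, where the layer may be thick and the data may vary along the curves.
\end{remark}

The lifespans in Theorems \ref{T4} and \ref{T5} depend only on the norms of the data. The next result shows that neither the growth $p$ nor the Gevrey index $p$ can be increased. We write $\theta$ for the polar angle.

\begin{theorem}\label{T3}
Consider the data $\rho_0^k=0$ and $\omega_0^k=A_k1_{D_k}$, where
$$
D_k=\Big\{\tfrac12-\tfrac1k<\tfrac12|x|^2-\delta_k\cos k\theta<\tfrac12\Big\}.
$$
In each of the two cases below one can choose $A_k,\delta_k$ and times $t_k\to0$ such that, for every $\ep>0$, the $C^{1+\ep}$ norm of the boundary of the evolved patch at time $t_k$ tends to infinity.
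\begin{enumerate}
\item A function $\Theta\ge1$ with $\Theta(p)/p\to\infty$ is given, $\|\omega_0^k\|_{L^p}\le2\pi\Theta(p)$ for all $p\ge1$, and $\delta_k\cos k\theta\to0$ in $C^\infty$.
\item Exponents $1\le p<s$ are given, $\|\omega_0^k\|_{L^p}\le2\pi$, and $\delta_k\cos k\theta\to0$ in the Gevrey class $s$.
\end{enumerate}
\end{theorem}

\begin{remark}
Three questions are left open. Theorem \ref{T5} assumes that the data are constant on both sides of the layer, and its uniqueness is restricted to layered solutions. Theorem \ref{T3} rules out uniform bounds, but does not give a single datum without a solution. Finally, its examples have $\rho=0$, so they do not decide whether the density alone could be rougher.
\end{remark}

The three theorems express one balance. A layer of thickness $1/k$ and vorticity $A$ amplifies waves of frequency $k$ at a rate of order $A$, as Rayleigh found \cite{R}. The bound $\|\omega\|_{L^p}\le Cp$ permits $A\sim\log k$, which costs finitely many derivatives. A bound in one space $L^p$ permits $A\sim k^{1/p}$, which costs a Gevrey weight.

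The proof of Theorem \ref{T1} keeps the transported fields and the commutation identities of \cite{C,HH}. The new point is that the unbounded part of $\nabla v$ is a shear, which acts on $\nabla\rho$ only through the bounded tangential derivative of $\rho$. The pair $(\omega,\nabla\rho)$ therefore obeys a linear inequality along trajectories, and the Lipschitz norm of $v$ is never needed. The pointwise description of $\nabla v$ goes back to Serfati, see \cite{BK}. The transport estimates with loss are those of Bahouri and Chemin \cite{BC}, which were applied to patches in \cite{E}. The use of flatness at degenerate points comes from \cite{HHZ}.

For Theorem \ref{T2} we write the velocity as a superposition of Cauchy integrals over the curves; the closest earlier work is the analytic theory of \cite{EFM} for the Euler equation. We show that the system loses only $1/p$ tangential derivatives, and absorb the loss by shrinking the Gevrey radius as in \cite{LO}. Theorem \ref{T3} passes from Rayleigh's linear instability to a nonlinear one, in the spirit of \cite{G}.

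Section 2 contains the harmonic analysis. Sections 3 and 4 treat logarithmic singularities and singular layers, and Section 5 proves optimality. Two technical lemmas are proved in the appendix.

\section{Tools and function spaces}

Constants $C$ depend only on the fixed exponents, while $C_0$ may also depend on the bounds assumed on the data. We write $D_t=\partial_t+v\cdot\nabla$ and $\partial_Xu=\dv(uX)-u\dv X$. We use freely the following standard tools from \cite{C}: the Littlewood--Paley operators $\Delta_q$ ($q\ge-1$) and $S_q=\sum_{j<q}\Delta_j$, Bernstein's inequalities, Bony's decomposition into paraproducts $T$ and a remainder $R$, and the estimate $\|\nabla v\|_{L^p}\le C\frac{p^2}{p-1}\|\omega\|_{L^p}$. Fix $0<\ep<1$ and $1<a<2$.

\begin{definition}
A growth function is a nondecreasing $1$-Lipschitz function $\Theta$ on $[1,\infty)$ with $\Theta(1)=1$. We put $\theta_q=\Theta(q+3)$ and, for $0\le\kappa\le\ep/4$,
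$$
\|g\|_\Theta=\sup_{p\ge a}\frac{\|g\|_{L^p}}{\Theta(p)},\qquad
\|g\|_{s,\kappa}=\sup_{q\ge-1}2^{qs}e^{-\kappa\theta_q}\|\Delta_qg\|_{L^\infty}.
$$
For a vector field we set $\tilde\|X\|_\kappa=\|X\|_{\ep,\kappa}+\|\dv X\|_{\ep,\kappa}$.
\end{definition}

The extreme cases are $\Theta\equiv1$ and $\Theta(p)=p$. The norm $\|\cdot\|_{s,\kappa}$ always controls that of $C^{s-2\kappa}$, and it is equivalent to that of $C^s$ when $\Theta\equiv1$. If $k\in L^1\cap L^\infty$ and $k_q=2^{2q}k(2^q\cdot)$, H\"older's inequality with $p=q+3$ gives
\begin{equation}\label{conv}
\big\||k_q|*|g|\big\|_{L^\infty}\le C_k\,\theta_q\|g\|_\Theta .
\end{equation}
The weights $w_q=2^{-q\ep}e^{\kappa\theta_q}$ satisfy
\begin{equation}\label{w}
w_j\le2^{(q-j)\ep}w_q\quad(j\le q),\qquad w_j\le2^{(q-j)\ep/2}w_q\quad(j\ge q).
\end{equation}

\begin{lemma}\label{L1}
Let $\vartheta_q>0$ be nondecreasing, with $\vartheta_j\le(1+j-q)^2\vartheta_q$ for $j\ge q$. Let $f$ be a smooth function and $v$ a smooth divergence-free field such that $\|S_{q+1}\nabla f\|_{L^\infty}$ and $\|S_{q+1}\nabla v\|_{L^\infty}$ are at most $\vartheta_q$ for all $q$. Then
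\begin{align}
\|\Delta_q(\partial_iX\cdot\nabla f)\|_{L^\infty}&\le C2^q\vartheta_qw_q\tilde\|X\|_\kappa,\label{prod}\\
\|\Delta_q\partial_Xv\|_{L^\infty}&\le Cw_q\Big(\|\partial_X\omega\|_{\ep-1,\kappa}+(\vartheta_q+\|\nabla v\|_{L^2})\tilde\|X\|_\kappa\Big).\label{Xv}
\end{align}
\end{lemma}

\begin{proof}
Normalize $\tilde\|X\|_\kappa=1$. By \eqref{w}, $\|S_{j+1}\nabla X\|_{L^\infty}\le C2^jw_j$, so both paraproducts satisfy \eqref{prod}. As in \cite{HH}, with summation over $l$,
$$
R(\partial_iX^l,\partial_lf)=\partial_iR(X^l,\partial_lf)-\partial_lR(X^l,\partial_if)+R(\dv X,\partial_if).
$$
The $q$-th block of each remainder on the right is at most $C\sum_{j\ge q-4}w_j\vartheta_j\le Cw_q\vartheta_q$. This proves \eqref{prod}. For $q\ge0$, \eqref{Xv} follows from \eqref{prod} and the identities
$$
\dv\partial_Xv=\sum_i\partial_iX\cdot\nabla v_i,\qquad \curl\partial_Xv=\partial_X\omega+\partial_1X\cdot\nabla v_2-\partial_2X\cdot\nabla v_1 .
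$$
For $q=-1$ we use $\|\Delta_{-1}\partial_Xv\|_{L^\infty}\le C\|X\|_{L^\infty}\|\nabla v\|_{L^2}$.
\end{proof}

The next lemma is a variant of the estimate of \cite{BC}.

\begin{lemma}\label{L2}
Let $s\in\{\ep,\ep-1\}$ and $\kappa(t)=\kappa(0)+Kt\le\ep/4$. Let $v$ be smooth and divergence-free, with $\|S_{q+1}\nabla v\|_{L^\infty}\le L\theta_q$. If $D_tg=h$ and $\|\Delta_qh(t)\|_{L^\infty}\le L'\theta_q2^{-qs}e^{\kappa(t)\theta_q}$, then
$$
\|g(t)\|_{s,\kappa(t)}\le\|g(0)\|_{s,\kappa(0)}+K^{-1}\Big(L'+CL\sup_{t'\le t}\|g(t')\|_{s,\kappa(t')}\Big).
$$
\end{lemma}

\begin{proof}
With $v^q=S_{q+1}v$ we have $(\partial_t+v^q\cdot\nabla)\Delta_qg=\Delta_qh+r_q$, where
$$
r_q=[v^q\cdot\nabla,\Delta_q]g-\sum_{j>q}\Delta_q(\Delta_jv\cdot\nabla g),\qquad \|\Delta_jv\|_{L^\infty}\le CL2^{-j}\theta_j .
$$
The commutator and the terms with $j\le q+4$ involve only $S_{q+10}\,g$. They are bounded by $CL\theta_q2^{-q}\|\nabla S_{q+10}\,g\|_{L^\infty}$. The terms with $j>q+4$ involve only blocks of $g$ of index close to $j$. Written in divergence form, they are bounded by $CL2^{q-j}\theta_j2^{-js}e^{\kappa\theta_j}\|g\|_{s,\kappa}$. Using $s<1$ for the first group and \eqref{w} for the second, we get
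$$
\|r_q\|_{L^\infty}\le CL\theta_q2^{-qs}e^{\kappa\theta_q}\|g\|_{s,\kappa}.
$$
Now integrate along the flow of $v^q$ and use $\int_0^t\theta_qe^{\kappa(t')\theta_q}dt'\le K^{-1}e^{\kappa(t)\theta_q}$.
\end{proof}

\section{Logarithmic singularities}

For a family of vector fields $(X_{0,\lambda})_{\lambda\in\Lambda}$ we put $m_0(x)=\sup_\lambda|X_{0,\lambda}(x)|$. The flow of $v$ is denoted by $\psi$.

\begin{theorem}\label{T4}
Let $\Theta$ be a growth function. Assume that $\rho_0\in L^2$, that $\|\omega_0\|_\Theta+\|\nabla\rho_0\|_\Theta<\infty$, and that
\begin{equation}\label{H1}
\sup_\lambda\Big(\|X_{0,\lambda}\|_{C^\ep}+\|\dv X_{0,\lambda}\|_{C^\ep}+\|\partial_{X_{0,\lambda}}\rho_0\|_{C^\ep}+\|\partial_{X_{0,\lambda}}\omega_0\|_{C^{\ep-1}}\Big)<\infty .
\end{equation}
Assume that for some $M\ge1$ and $0<\beta\le1$ the set $Z=\{m_0<1/M\}$ has finite measure and
\begin{equation}\label{H2}
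|\omega_0|\le M,\qquad|\nabla\rho_0|\le Mm_0^\beta\qquad\text{a.e. on }Z .
\end{equation}
If $Z$ is not empty, assume also that $\Theta(p)=p$.

Then for every $0<\kappa\le\ep/4$ there is $T>0$, depending only on $\kappa$ and on these bounds, such that \eqref{B} has a unique solution in the class \eqref{class}. It satisfies
\begin{equation}\label{gradv}
\|\omega(t)\|_\Theta+\|\nabla\rho(t)\|_\Theta\le C_0,\qquad|\nabla v(t)|\le C_0(1+g_t)\quad\text{with }\|g_t\|_\Theta\le1 .
\end{equation}
The fields $X_{0,\lambda}$ evolve into solutions $X=X_{t,\lambda}$ of $D_tX=\partial_Xv$ with
$$
\tilde\|X\|_\kappa+\|\partial_X\rho\|_{\ep,\kappa}+\|\partial_X\omega\|_{\ep-1,\kappa}\le C_0,\qquad|X_{t,\lambda}(\psi(t,x))-X_{0,\lambda}(x)|\le C_0t .
$$
If $\omega_0$ and $\nabla\rho_0$ are bounded, so are $\omega$ and $\nabla\rho$.
\end{theorem}

By \eqref{conv} and \eqref{gradv}, $v$ and $\rho$ are log-Lipschitz, so $\psi$ is well defined. For an admissible family in the sense of \cite{HH}, $\inf m_0>0$ and one can take $Z$ empty. The choice $\Theta\equiv1$ then gives the local theorem of \cite{HH} for tangentially regular data, with $1<a<2$ and no loss of regularity.

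\subsection{Proof of Theorem \ref{T1}}
Let $\chi$ be smooth, equal to $1$ near $\partial\Omega_0$ and supported where $\nabla f\ne0$. As in \cite{HH}, take
$$
X_{0,0}=\nabla^\perp f,\qquad X_{0,1}=(1-\chi)\vec e_1 .
$$
Then $\inf m_0>0$. The first field annihilates $g(f)$ and $h(f)$, and both functions are $C^{1+\ep}$ near the support of the second. Hence \eqref{H1} holds. Since $\|\log|f|\|_{L^p}\le Cp$ on a bounded neighbourhood of $\partial\Omega_0$, Theorem \ref{T4} applies with $\Theta(p)=p$, or with $\Theta\equiv1$ if $g$ and $h'$ are bounded. Choose $2\kappa\le\ep-\ep'$. The construction below gives $X_{t,0}=\nabla^\perp(f\circ\psi(t)^{-1})$. This field is $C^{\ep'}$, and for small $T$ it does not vanish on $\psi(t,\partial\Omega_0)$. The theorem follows.\qed

\begin{remark}
Let $\omega_0=1_{\{f>0\}}$ be a singular patch as in \cite{HH}, so that $|\nabla f|\ge c\,d(\cdot,\Sigma_0)^N$ near the boundary for a closed set $\Sigma_0$ and some $N\ge1$. Suppose that $\nabla\rho_0\in C^\ep$ vanishes on $\Sigma_0$. The same two fields, with $\chi$ supported in that neighbourhood, satisfy \eqref{H2} with $\beta=\ep/N$. So Theorem \ref{T4} also gives the existence and uniqueness proved for such patches in \cite{HH,HHZ}, and it allows logarithmic singularities away from $\Sigma_0$.
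\end{remark}

\subsection{A priori estimates}
Let $(v,\rho)$ be a smooth solution. Define $X=X_{t,\lambda}$ by $X(\psi(t,x))=\nabla\psi(t,x)X_{0,\lambda}(x)$, and put $B=\nabla^\perp\rho$. Then
\begin{equation}\label{ids}
\begin{gathered}
D_tX=\partial_Xv,\qquad D_t\dv X=0,\qquad D_t\partial_X\rho=0,\\
D_t\partial_X\omega=\partial_1\partial_X\rho-\partial_1X\cdot\nabla\rho,\qquad D_tB=B\cdot\nabla v,\qquad D_t\omega=B_2 .
\end{gathered}
\end{equation}
Put $m=\sup_\lambda|X_{t,\lambda}|$, $\ell=\log(e+1/m)$, $\kappa(t)=\kappa/2+Kt$ and
$$
\Gamma(t)=\sup_\lambda\max\Big\{\|X\|_{\ep,\kappa(t)},\ \|\dv X\|_{\ep,\kappa(t)},\ \|\partial_X\rho\|_{\ep,\kappa(t)},\ \|\partial_X\omega\|_{\ep-1,\kappa(t)}\Big\}.
$$

\begin{proposition}\label{P1}
Suppose that the smooth data satisfy the hypotheses of Theorem \ref{T4}, with \eqref{H1} replaced by $\Gamma(0)\le\Gamma_0$, where $\Gamma_0\ge1$. Suppose also that $m_0>0$. There are $K$ and $T\le\kappa/(2K)$, depending only on $\kappa$ and on these bounds, such that the following holds for $t\le T$ as long as the solution is smooth. We have $\Gamma\le2\Gamma_0$, $\|\partial_Xv\|_{L^\infty}\le C_0$, the bounds \eqref{gradv}, and along trajectories
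\begin{equation}\label{traj}
|\omega|+|B|\le2(|\omega_0|+|B_0|)+6M1_Z,\qquad|\nabla v|\le|\omega|+C_0\log(e+1/m_0).
\end{equation}
\end{proposition}

\begin{proof}
Let $Z_t=\psi(t,Z)$, $\Upsilon=\||\omega|+|B|\|_\Theta$ and $\Upsilon_1=2\Upsilon(0)+6M(1+|Z|)$. We argue by continuity from the assumptions
\begin{equation}\label{boot}
\Gamma\le2\Gamma_0,\qquad\Upsilon\le2\Upsilon_1,\qquad m\ge\tfrac1{2M}\ \text{ off }Z_t,\qquad|\omega|\le M+1\ \text{ on }Z_t .
\end{equation}
The quantities involved are continuous in time for a smooth solution. For $\Gamma$, this holds because the proof of Lemma \ref{L2} makes the weighted block norms Lipschitz in time, uniformly in $q$ and $\lambda$. Below, $C_0$ does not depend on $K$ or $T$.

\emph{Step 1: a first bound on $\partial_Xv$.} We have $\|\nabla v\|_{L^p}\le C_0p^2$ for $p\ge2$, hence $\|S_{q+1}\nabla v\|_{L^\infty}\le C_0(q+3)^2$. Summing \eqref{Xv} over $q$ with $\vartheta_q=C_0(q+3)^2$ gives $\|\partial_Xv\|_{L^\infty}\le C_0$. Thus $m$ changes by at most $C_0t$ along trajectories, and $m\ge3/(4M)$ off $Z_t$ if $T$ is small.

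\emph{Step 2: the gradient of the velocity.} At a given point choose $\lambda$ with $|X|\ge m/2$, and let $\tau=X/|X|$, $n=\tau^\perp$. The divergence and the curl of $v$ give
$$
\partial_nv=(n\cdot\partial_\tau v-\omega)\tau-(\tau\cdot\partial_\tau v)n .
$$
Since $|B\cdot n|=|\partial_\tau\rho|$, it follows that
\begin{equation}\label{alg}
|\nabla v|\le|\omega|+2|\partial_\tau v|,\qquad|B\cdot\nabla v|\le2|B||\partial_\tau v|+|\partial_\tau\rho||\omega| .
\end{equation}
The function $m$ is bounded in $C^{\ep/2}$, so $m\ge1/(4M)$ within a distance $r\ge1/C_0$ of the complement of $Z_t$. There $|\nabla v|\le|\omega|+C_0$. If $Z$ is empty, this is \eqref{gradv}. Otherwise, at the remaining points we split $\omega=\omega1_{Z_t}+\omega1_{Z_t^c}$. The second part contributes at most $Cr^{-1}\|\omega\|_{L^2}$ to $\nabla v$. The first part is bounded in $L^a\cap L^\infty$, so its contribution has $L^p$ norm at most $C_0p=C_0\Theta(p)$. Again \eqref{gradv} holds.

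\emph{Step 3: tangential regularity.} By \eqref{conv} and \eqref{gradv}, Lemma \ref{L1} now applies to $v$ and $\rho$ with $\vartheta_q=C_0\theta_q$. It gives
\begin{equation}\label{src}
\|\Delta_q\partial_Xv\|_{L^\infty}\le C_0\theta_qw_q,\qquad\|\Delta_qD_t\partial_X\omega\|_{L^\infty}\le C_02^q\theta_qw_q .
\end{equation}
Applying Lemma \ref{L2} to the first four equations of \eqref{ids}, we get $\Gamma\le\Gamma_0+C_0/K$. We fix $K=2C_0$.

\emph{Step 4: degenerate points.} Write $X(y)=X(x)+(X(y)-X(x))$ in the convolution that defines $S_j\partial_Xv(x)$, and use \eqref{conv}. For the blocks $q\ge j$ use \eqref{src}. This gives
$$
|\partial_Xv(x)|\le C_0\theta_j\big(m(x)+2^{-j\ep/2}\big).
$$
Taking the least $j\ge0$ with $2^{-j\ep/2}\le m(x)$, we get $|\partial_Xv|\le C_0m\ell$, a pointwise form of Chemin's logarithmic estimate. Hence $|D_t\ell|\le C_0\ell$, and $\ell$ at most doubles along trajectories if $T$ is small. With \eqref{alg}, this proves the second inequality of \eqref{traj}.

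\emph{Step 5: vorticity and density.} On a trajectory starting outside $Z$, both $|\partial_\tau v|$ and $|\partial_\tau\rho|$ are at most $C_0$. By \eqref{ids} and \eqref{alg},
$$
|D_t\omega|+|D_tB|\le C_0(|\omega|+|B|).
$$
So $|\omega|+|B|$ at most doubles if $T$ is small. On a trajectory starting in $Z$ we have $|D_tB|\le C_0\log(e+1/m_0)|B|$. If $C_0T\le\beta$, then
$$
|B|\le Mm_0^\beta(e+1/m_0)^\beta\le4M,\qquad|\omega|\le M+4MT\le M+\tfrac12
$$
for small $T$. This proves the first inequality of \eqref{traj}. Since $\psi$ preserves measure, $\Upsilon\le\Upsilon_1$. All the bounds in \eqref{boot} have been strictly improved.
\end{proof}

\subsection{Existence}
Let $\phi\ge0$ be smooth, supported in the unit ball and of integral one. Put $\phi_n=2^{2n}\phi(2^n\cdot)$, $\omega_0^n=\phi_n*\omega_0$ and $\rho_0^n=\phi_n*\rho_0$. Then $v_0^n,\rho_0^n\in W^{k,b}$ for every $k$, where $b=2a/(2-a)$. By \cite{D}, such data have a local solution with the same regularity, which continues as long as $\int\|\nabla v^n\|_{L^\infty}dt$ is finite.

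We keep the fields $X_{0,\lambda}$ and add the constant field $2^{-n}\vec e_1$, so that $m_0$ becomes $m_0^n=\max(m_0,2^{-n})$. Let us check the hypotheses of Proposition \ref{P1} uniformly in $n$. With $c_n(Y,g)=Y\,\phi_n*g-\phi_n*(Yg)$ and $X=X_{0,\lambda}$,
\begin{align*}
\partial_X\rho_0^n-\phi_n*\partial_X\rho_0&=\textstyle\sum_lc_n(X^l,\partial_l\rho_0),\\
\partial_X\omega_0^n-\phi_n*\partial_X\omega_0&=\textstyle\sum_l\partial_lc_n(X^l,\omega_0)-c_n(\dv X,\omega_0).
\end{align*}
These terms are controlled by Lemma \ref{L4} and the inequality $\theta_qe^{-\kappa\theta_q/2}\le2/\kappa$. For the added field, \eqref{conv} gives
$$
2^{-n}\big(\|\omega_0^n\|_{C^\ep}+\|\nabla\rho_0^n\|_{C^\ep}\big)\le C_02^{-n(1-\ep)}\theta_n\le C_0 .
$$
So $\Gamma(0)\le C_0$. Next, $m_0$ is $\ep$-H\"older. If $n$ is large and $m_0^n(x)<1/(2M)$, the ball $B(x,2^{-n})$ therefore lies in $Z$, and
$$
|\omega_0^n(x)|\le M,\qquad|\nabla\rho_0^n(x)|\le M\big(m_0(x)+C_02^{-n\ep}\big)^\beta\le C_0\,m_0^n(x)^{\beta\ep}.
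$$
Thus \eqref{H2} holds with new constants independent of $n$, and the new set $Z$ is contained in the old one.

By \eqref{traj}, $\nabla v^n$ is bounded for each fixed $n$, so the smooth solutions exist on a common interval $[0,T]$. The functions $v^n,\rho^n$ are uniformly bounded and log-Lipschitz, with time derivatives bounded in $L^2$. Along a subsequence they converge locally uniformly, and so do the flows, while $\omega^n$ and $\nabla\rho^n$ converge weakly. The limit solves \eqref{B} and satisfies \eqref{gradv}. If $\omega_0$ and $\nabla\rho_0$ are bounded, \eqref{traj} bounds $\omega$ and $\nabla\rho$.

For each $\lambda$, the functions $X^n$ and $\dv X^n$ are equicontinuous in $(t,x)$. A further extraction gives $X_{t,\lambda}$, and the equation and the bounds pass to the limit. If $X_{0,\lambda}=\nabla^\perp f$, so does the identity $X^n=\nabla^\perp(f\circ\psi^n(t)^{-1})$.

\subsection{Uniqueness}
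Let $(\tilde v,\tilde\rho)$ be any solution in the class \eqref{class} with the same data. It is bounded, and $\partial_t\tilde v=\mathbb P(\tilde\rho\vec e_2-\tilde v\cdot\nabla\tilde v)$ and $\partial_t\tilde\rho$ belong to $L^\infty L^2$, where $\mathbb P$ is the Leray projector. Hence $u=(\tilde v-v,\tilde\rho-\rho)$ is Lipschitz in time with values in $L^2$, and bounded in $H^1\cap L^\infty$. Let $E=\|u\|_{L^2}^2$. As long as $E\le1$, the energy identity and \eqref{gradv} give, for all $p\ge2$,
$$
E'\le C\int(1+|\nabla v|+|\nabla\rho|)|u|^2dx\le C_1p\,E^{1-1/p},
$$
with $C_1$ independent of $p$. So $E(t)\le(C_1t)^p$. As in \cite{Y1}, letting $p\to\infty$ gives $E=0$ for $t<1/C_1$, and we iterate. Theorem \ref{T4} is proved.\qed

\section{Singular layers}

\subsection{Preliminaries}
Fix $1\le p<\infty$. We identify $\RR^2$ with $\CC$ and write $\zeta\wedge\zeta'=\im(\bar\zeta\zeta')$. Let $Q=\TT\times[0,1]$, with coordinates $(\sigma,y)$; the subscripts $\sigma$ and $y$ denote derivatives. Let $\mu:[0,1]\to[1,\infty)$ be measurable, with
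\begin{equation}\label{mu}
\int_I\mu\le M|I|^{1-1/p}\qquad\text{for every interval }I\subset[0,1].
\end{equation}

\begin{definition}\label{D2}
Let $z:Q\to\CC$ be bi-Lipschitz, with counterclockwise leaves $z(\cdot,y)$, the leaf $y=0$ being the innermost. The pair $(\omega,\rho)$ is a layer carried by $z$ if the following conditions hold. It equals a constant $(\omega_*,\rho_*)$ inside the leaf $y=0$ and vanishes outside the leaf $y=1$. The density is continuous and belongs to $W^{1,1}$. Finally, for all $n\ge0$,
\begin{equation}\label{gev}
|\partial_\sigma^n\nabla z|+\mu(y)^{-1}\Big(|\partial_\sigma^n(\omega\circ z)|+|\partial_\sigma^n\partial_y(\rho\circ z)|\Big)\le M^{n+1}n!^p\qquad\text{a.e. on }Q .
\end{equation}
\end{definition}

Let $H=H^1(\TT)$, with its Hilbert norm scaled so that $\|fg\|_H\le\|f\|_H\|g\|_H$. For $0<\tau\le1$ and a function $f$ on $Q$, put $\alpha_n=\tau^n/n!^p$ and
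$$
[f]_n=\esssup_y\|\partial_\sigma^nf(\cdot,y)\|_H,\qquad\|f\|=\sum_{n\ge0}\alpha_n[f]_n,\qquad\|f\|_\pm=\sum_{n\ge0}(n+1)^{\pm1}\alpha_n[f]_n .
$$
Since $\binom nj\alpha_n\le\alpha_j\alpha_{n-j}$, we have
\begin{equation}\label{algebra}
\|fg\|\le\|f\|\|g\|,\qquad\|fg\|_-\le\|f\|_-\|g\|,\qquad\|fg\|_+\le\|f\|_+\|g\|+\|f\|\|g\|_+ .
\end{equation}
We shall also use the standard fact that Gevrey bounds pass from a function bounded away from zero to its reciprocal.

Let $\cZ$ be the complex Banach space with norm $\|z\|_\cZ=[z]_0+[z_\sigma]_0+[z_y]_0$. For $y\ne y'$ define
$$
\cC_{yy'}g(\sigma)=\frac1{2\pi i}\int_\TT\frac{g(\sigma')z_\sigma(\sigma',y')}{z(\sigma,y)-z(\sigma',y')}\,d\sigma'.
$$
The following lemma is proved in the appendix.

\begin{lemma}\label{L3}
Let $z_0\in\cZ$ be bi-Lipschitz. There are $r,C_0>0$, depending only on $\|z_0\|_\cZ$ and on the bi-Lipschitz constant, such that for all $y\ne y'$ the operators
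$$
\cC_{yy'}:H\to H,\qquad\partial_\sigma\cC_{yy'}:H^2\to H,\qquad|y-y'|\,\partial_\sigma\cC_{yy'}:H\to H
$$
are holomorphic functions of $z$ in the ball $\|z-z_0\|_\cZ<2r$, with norms at most $C_0$.
\end{lemma}

For a layer carried by $z$, set
$$
V=v\circ z,\qquad\varrho=\rho\circ z,\qquad\varpi=(z_y\wedge z_\sigma)\,\omega\circ z,\qquad G=\frac{\varpi}{\mu z_\sigma}.
$$
The Biot--Savart law reads $\bar v=\frac1{2\pi i\zeta}*\omega$. With Green's formula for the inner region, it gives
\begin{equation}\label{BS}
\bar V(\cdot,y)=\int_0^1\cC_{yy'}G(\cdot,y')\,\mu(y')\,dy'+\frac{\omega_*}{2i}\,\cC_{y0}\bar z(\cdot,0).
\end{equation}
This formula defines $V$ for any pair $(z,\varpi)$ with $z\in\cZ$ bi-Lipschitz and $[G]_0+[G]_1<\infty$. The Cauchy integral of a $C^{1/2}$ density over a $C^{3/2}$ curve is bounded off the curve, so $v$ is bounded and continuous by dominated convergence. Moreover,
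\begin{equation}\label{CR}
z_\sigma\bar V_y-z_y\bar V_\sigma=\varpi,\qquad\text{and in particular}\qquad z_\sigma\wedge V_y=z_y\wedge V_\sigma .
\end{equation}
For bounded $\varpi$ this is the chain rule applied to $\partial_{\bar\zeta}\bar v=\omega/2i$. The general case follows by truncation: by Lemma \ref{L3}, the leaves where $\mu>k$ contribute $O(\int_{\mu>k}\mu)$ to $[V]_0+[V_\sigma]_0$.

The loss of $1/p$ derivatives comes from the following inequality. For $b_0,b_1\ge0$ and every integer $n\ge1$,
\begin{equation}\label{split}
\int_0^1\min\Big(b_1,\frac{b_0}{|y-y'|}\Big)\mu(y')\,dy'\le C_0\big(nb_0+n^{1-p}b_1\big).
\end{equation}
To see it, apply \eqref{mu} to the set $|y-y'|\le n^{-p}$ and to the dyadic shells outside it.

\begin{proposition}\label{P2}
Suppose that
\begin{equation}\label{small}
\|z-z_0\|_\cZ\le r,\qquad\sum_{n\ge1}\alpha_n\|\partial_\sigma^nz\|_\cZ\le\frac r{2e}.
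\end{equation}
Then $\|V\|+\|V_\sigma\|_-\le C_0\tau^{-1}(1+\|G\|)$ and $\|V_\sigma\|\le C_0\tau^{-1}(1+\|G\|_+)$.
\end{proposition}

\begin{proof}
Let $\mathcal A(z)$ be any of the three operators of Lemma \ref{L3}, and let $\mathcal A^{(n)}$ be the $n$-th derivative of $s\mapsto\mathcal A(z(\cdot+s,\cdot))$ at $s=0$. The operators commute with simultaneous translations of $z$ and $g$, so
$$
\partial_\sigma^n(\mathcal Ag)=\sum_j\binom nj\mathcal A^{(n-j)}\partial_\sigma^jg .
$$
By Cauchy's estimates and polarization, the multilinear map $D^k\mathcal A(z)/k!$ has norm at most $C_0(e/r)^k$. Fa\`a di Bruno's formula then bounds the norm of $\mathcal A^{(n)}$ by $b_n$, where $b_0=C_0$ and
$$
b_n=C_0\sum_{k\ge1}\Big(\frac er\Big)^k\sum_{\substack{n_1+\dots+n_k=n\\ n_i\ge1}}\frac{n!}{n_1!\cdots n_k!}\prod_i\|\partial_\sigma^{n_i}z\|_\cZ .
$$
Since $\alpha_n\,n!/\prod n_i!\le\prod\alpha_{n_i}$, \eqref{small} gives $\sum\alpha_nb_n\le2C_0$.

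Now differentiate \eqref{BS}. In the term containing $\partial_\sigma^jG$, take the better of the two bounds on $\partial_\sigma\cC_{yy'}$, and apply \eqref{split} with the integer $j+1$. We obtain
$$
[V_\sigma]_n\le C_0\sum_j\binom njb_{n-j}\Big((j+1)[G]_j+(j+1)^{1-p}[G]_{j+1}+\|\partial_\sigma^jz\|_\cZ\Big).
$$
Multiply by $\alpha_n$, or by $\alpha_n/(n+1)$, and sum. Since $(j+1)^{-p}\alpha_j=\alpha_{j+1}/\tau$, this gives the two bounds on $V_\sigma$. The bound on $V$ follows in the same way from the first operator of Lemma \ref{L3}.
\end{proof}

\subsection{General statement}
Let $(\omega_0,\rho_0)$ be a layer carried by $z_0$. After a translation, $z_0(0,0)=0$. We describe the evolved leaves as normal graphs over the initial ones:
$$
z=z_0+\eta\nu,\qquad\nu=i\partial_\sigma z_0,\qquad\eta\text{ real}.
$$
We avoid the Lagrangian parametrization because it need not be Lipschitz in $y$.

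\begin{definition}\label{D3}
A solution on $[0,T]$ is layered if there is a Lipschitz function $\eta$ on $[0,T]\times Q$, with $\eta(0)=0$ and $\inf z_\sigma\wedge\nu>0$, that has the following two properties. The pair $(\omega(t),\rho(t))$ is a layer carried by $z(t)$, with the same $\mu,\omega_*,\rho_*$ and with constants uniform in $t$. The leaves move with the fluid, that is, $z_\sigma\wedge(\partial_tz-V)=0$.
\end{definition}

\begin{theorem}\label{T5}
Let $1\le p<\infty$ and let $(\omega_0,\rho_0)$ be a layer carried by $z_0$. There is $T>0$, depending only on $p$, $M$, $\omega_*$ and the bi-Lipschitz constant of $z_0$, such that \eqref{B} has a unique layered solution on $[0,T]$.
\end{theorem}

\noindent\emph{Proof of Theorem \ref{T2}.} Let $\zeta(\sigma)$ be a counterclockwise Gevrey parametrization of $\partial\Omega_0$, with outer unit normal $n(\sigma)$. Take $z_0=\zeta+\delta(2y-1)n$ and $\mu(y)=1+(|g|+|h'|)(\delta(1-2y))$. Then \eqref{mu} and \eqref{gev} hold, and Theorem \ref{T5} applies.\qed

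\medskip
We now write the equations on $Q$. Put
$$
\gamma=(z_\sigma\wedge\nu)^{-1}=\big(|\partial_\sigma z_0|^2+\eta\,\nu_\sigma\wedge\nu\big)^{-1},\qquad c=\gamma\,V\wedge\nu .
$$
The leaves move with the fluid if and only if $\partial_tz+cz_\sigma=V$. Layered solutions correspond exactly to the solutions, with the bounds of Definition \ref{D3}, of
\begin{equation}\label{S}
\partial_t\eta=\gamma\,z_\sigma\wedge V,\qquad\partial_t\varrho+c\varrho_\sigma=0,\qquad\partial_t\varpi+\partial_\sigma(c\varpi)=S,
\end{equation}
where $S=\varrho_y\im z_\sigma-\varrho_\sigma\im z_y=(z_y\wedge z_\sigma)\,\partial_1\rho\circ z$.

Indeed, \eqref{S} follows from \eqref{B} by the bi-Lipschitz change of variables $(t,\sigma,y)\mapsto(t,z)$. Conversely, let \eqref{S} hold. Then $\varrho$ keeps its constant values at $y=0$ and $y=1$, and the chain rule gives $D_t\rho=0$. If $\varphi$ is a test function and $\mathcal D_t$ is the region inside the leaf $y=0$, then
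$$
\frac d{dt}\int_Q\varpi\,\varphi(z)=\int_Q\big(\varpi\,V\cdot\nabla\varphi(z)+S\varphi(z)\big),\qquad\frac d{dt}\int_{\mathcal D_t}\varphi=\int_{\mathcal D_t}v\cdot\nabla\varphi .
$$
Adding $\omega_*$ times the second identity to the first gives the vorticity equation.

The first equation of \eqref{S} can be written
$$
\partial_t\eta+c\eta_\sigma=\gamma\,(\partial_\sigma z_0+\eta\nu_\sigma)\wedge V .
$$
Its $y$-derivative contains a cancellation. By the second identity in \eqref{CR},
$$
\partial_t\eta_y+c\,\partial_\sigma\eta_y=\gamma_y\,z_\sigma\wedge V+\gamma\,z_y\wedge V_\sigma+\gamma\,(z_{y\sigma}-\eta_{y\sigma}\nu)\wedge V .
$$
The unbounded derivative $V_y$ does not appear on the right, and neither does any second derivative of $\eta$. The derivative $V_y$ does appear in $\partial_t\varrho_y+c\,\partial_\sigma\varrho_y=-c_y\varrho_\sigma$. There we substitute $\bar V_y=(\varpi+z_y\bar V_\sigma)/z_\sigma$ and divide by $\mu$. Differentiating the first two equations of \eqref{S} in $\sigma$ as well, we find that
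$$
U=\big(\eta,\ \eta_\sigma,\ \eta_y,\ \varrho,\ \varrho_\sigma,\ \varrho_y/\mu,\ \varpi/\mu\big)
$$
satisfies
\begin{equation}\label{U}
\partial_tU+c\,\partial_\sigma U=\cF .
\end{equation}
Here $c_\sigma$ and the components of $\cF$ are polynomials in $U$, $\gamma$, $1/\mu$ and the real and imaginary parts of $1/z_\sigma$, $V$, $V_\sigma$ and $\partial_\sigma^j\nabla z_0$ ($j\le2$). They have degree at most one in $V_\sigma$.

\subsection{A priori estimates}
Let $\Pi_N$ be the projection on the Fourier modes $|k|\le N$ in $\sigma$. We apply $\Pi_N$ to the data and to all the terms of \eqref{S}. By Lemma \ref{L3} and \eqref{U}, this gives an ordinary differential equation, locally Lipschitz for small $\eta,\nabla\eta$, in the Banach space of triples $(\eta,\varrho,\varpi)$ of degree at most $N$ with norm $[U]_0$. Since $\Pi_N$ commutes with $\partial_\sigma$, $\partial_y$ and $1/\mu$, the solution satisfies $\partial_tU=\Pi_N(\cF-c\,\partial_\sigma U)$.

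\begin{proposition}\label{P3}
There are $T,\tau_0>0$, independent of $N$, such that the truncated solutions exist on $[0,T]$ and satisfy \eqref{small}, $\|z-z_0\|_\cZ\le r/2$, $\|\gamma\|\le C_0$ and $\|U\|\le C_0$ with $\tau=\tau_0/e$.
\end{proposition}

\begin{proof}
Choose $\tau_0$ so small that, for $\tau=\tau_0$, the norms $\|\cdot\|_+$ of $U(0)$, $1/\partial_\sigma z_0$ and $\partial_\sigma^j\nabla z_0$ ($j\le2$) are finite, and $\sum_{n\ge1}\alpha_n\|\partial_\sigma^nz_0\|_\cZ\le r/(4e)$. Let $\tau(t)=\tau_0e^{-Kt}$ for $t\le T=1/K$, and put
$$
E=1+\|U\|,\qquad D=1+\|U\|_+,\qquad E_\eta=\|\eta\|+\|\eta_\sigma\|+\|\eta_y\| .
$$
These series converge because $U$ is a trigonometric polynomial. Let $E_0$ be the value of $E$ for the untruncated data. We assume $E\le3E_0$ and $E_\eta\le\delta_0$, and improve both bounds. Below, $C_0$ does not depend on $K$ or $N$.

If $\delta_0$ is small, then \eqref{small} holds and $\|z-z_0\|_\cZ\le r/2$. The Neumann series for $\gamma$ and $1/z_\sigma$ around their initial values converge, and \eqref{algebra} gives
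$$
\|\gamma\|+\|1/z_\sigma\|+\|G\|\le C_0,\qquad\|G\|_+\le C_0D .
$$
By Proposition \ref{P2} and the structure of $\cF$ and $c_\sigma$,
$$
\|\cF\|\le C_0D,\qquad\|c_\sigma\|_-\le C_0 .
$$
The energy estimate in $H$ on each leaf gives, in integrated form,
$$
\frac d{dt}[U]_n\le C[c_\sigma]_0[U]_n+\sum_{i=0}^{n-1}\binom n{i+1}[c_\sigma]_i[U]_{n-i}+[\cF]_n .
$$
Since $\binom n{i+1}\alpha_n\le\frac{\alpha_i}{i+1}(n-i)\alpha_{n-i}$, the right-hand sides, summed with weights $\alpha_n$, are at most $C\|c_\sigma\|_-\|U\|_++\|\cF\|\le C_0D$. As $\dot\alpha_n=-Kn\alpha_n$, we obtain
$$
E'\le C_0D-K(D-E),\qquad E_\eta'\le C_0D .
$$
For $K\ge2C_0$ this gives $E'+\frac K2D\le KE$, so $E\le eE_0$ and $\int_0^TD\,dt\le2eE_0/K$. Since $E_\eta(0)=0$, we get $E_\eta\le2eC_0E_0/K\le\delta_0/2$ for $K$ large.
\end{proof}

\begin{proposition}\label{P4}
Let $U$ and $\tilde U$ come from two triples with $\|z-z_0\|_\cZ,\|\tilde z-z_0\|_\cZ\le r$, with $|\gamma|,|\tilde\gamma|\le C_1$, and with $[U]_n+[\tilde U]_n\le C_1^{n+1}n!^p$. Suppose that each solves \eqref{U} up to an error at most $\epsilon$ in the norm $[\cdot]_0$. Then $\Delta=[U-\tilde U]_0$ satisfies
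$$
\Delta(t)\le\Delta(0)+C_2\int_0^t\big(\Delta\log(e+1/\Delta)+\epsilon\big)dt',
$$
where $C_2$ depends only on $C_1$ and on the data.
\end{proposition}

\begin{proof}
The energy estimate in $H$ gives
$$
\Delta'\le C_2\big(\Delta+[V-\tilde V]_0+[V_\sigma-\tilde V_\sigma]_0+\epsilon\big).
$$
By Cauchy's estimates, the operators of Lemma \ref{L3} are Lipschitz in $z$ on the ball of radius $r$. Put $f=G-\tilde G$, so that $[f]_0\le C_2\Delta$. Then \eqref{BS} and \eqref{split} give, for every $n\ge1$,
$$
[V-\tilde V]_0\le C_2\Delta,\qquad[V_\sigma-\tilde V_\sigma]_0\le C_2\big(n\Delta+n^{1-p}[f]_1\big).
$$
By interpolation and the Gevrey bounds,
$$
[f]_1\le[f]_0^{1-1/n}[f]_n^{1/n}\le C_2n^p\Delta^{1-1/n}.
$$
It remains to take $n=\lceil\log(e+1/\Delta)\rceil$.
\end{proof}

\subsection{Existence}
By Propositions \ref{P2} and \ref{P3}, the truncated solution $U^N$ satisfies $[\cF-c\,\partial_\sigma U^N]_1\le C_0$. It therefore solves \eqref{U} up to an error $C_0/N$, and its initial value is within $C_0/N$ of $U(0)$. By Proposition \ref{P4} and Osgood's lemma, $(U^N)$ is a Cauchy sequence for $[\cdot]_0$, uniformly on $[0,T]$. By interpolation it converges in every norm $[\cdot]_n$. The limit solves \eqref{S} and satisfies the bounds of Proposition \ref{P3}, so it is a layered solution.

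\subsection{Uniqueness}
Let $\tilde U$ come from another layered solution with the same data. Lemma \ref{L3}, applied around $\tilde z(t)$, bounds $[\tilde V]_0+[\tilde V_\sigma]_0$. By \eqref{U}, $\tilde U$ is then Lipschitz in time for $[\cdot]_0$. The solution just constructed satisfies $\|z-z_0\|_\cZ\le r/2$. So if the two agree up to some time, $\tilde z$ stays in the ball of radius $r$ a little longer. Proposition \ref{P4} with $\epsilon=0$ and Osgood's lemma show that they still agree. Theorem \ref{T5} is proved.\qed

\section{Optimality}

We use the coordinates $I=|x|^2/2$ and $\theta$, for which $dx=dI\,d\theta$. Let $I_+=\frac12$ and $I_-=\frac12-\frac1k$, and take
$$
\rho_0=0,\qquad\omega_0=A\,1_{\{I_-<I-\delta\cos k\theta<I_+\}}.
$$
The Yudovich solution is $\omega=A(1_{\mathcal D_+}-1_{\mathcal D_-})$. It is invariant under rotation by $2\pi/k$, and its two boundaries stay smooth \cite{C}.

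\begin{proposition}\label{P5}
Let $k$ be large and $0<\delta\le k^{-2}$. There is a time $t_*\le CA^{-1}\log(1/\delta)$ at which the two boundaries are graphs $I=I_\pm+\eta_\pm(\theta)$ with $\max_\pm\|\partial_\theta\eta_\pm\|_{L^\infty}=(\log k)^{-2}$.
\end{proposition}

\begin{proof}
By scaling time, we may take $A=1$. Let $t_*$ be the first time, possibly infinite, at which the slope reaches $(\log k)^{-2}$. Until then the boundaries are graphs and, with $\Psi=\Delta^{-1}\omega$,
$$
\partial_t\eta_\pm=-\frac d{d\theta}\big[\Psi(I_\pm+\eta_\pm,\theta)\big].
$$
The functions $\eta_\pm$ have mean zero and period $2\pi/k$, so $|\eta_\pm|\le h=2\pi k^{-1}(\log k)^{-2}$. Let $a_\pm^j$ be their Fourier coefficients, and put
$$
a_\pm=a_\pm^k,\qquad b=a_+-ia_-,\qquad E=\sum_{j>0}\big(|a_+^j|^2+|a_-^j|^2\big),\qquad q=(1-2/k)^{1/2}.
$$
Below, $o(1)$ refers to $k\to\infty$. Note that $q^k=e^{-1}+o(1)$. If $r_<$ and $r_>$ are the smaller and the larger of $|x|$ and $|x'|$, the Green function is
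\begin{equation}\label{green}
\mathcal G(x,x')=\frac1{2\pi}\Big(\log r_>-\sum_{j\ne0}\frac1{2|j|}\Big(\frac{r_<}{r_>}\Big)^{|j|}e^{ij(\theta-\theta')}\Big).
\end{equation}

\emph{The unstable mode.} Let $f_\pm=1_{\mathcal D_\pm}-1_{\{I<I_\pm\}}$. Write $\Psi=\Psi_0(I)+\Psi_1$, where $\Psi_1=\Delta^{-1}(f_+-f_-)$. Then $\Psi_0'(I_-)=0$, $\Psi_0'(I_+)=1/k$, and $\Psi_0''$ is bounded near $I_\pm$. Since $f_\pm$ is supported within $Ch$ of a circle, $|\nabla\Psi_1|\le Ch\log k$. Hence
$$
\Psi(I_\pm+\eta_\pm,\theta)=\Psi_0(I_\pm)+\Psi_0'(I_\pm)\eta_\pm+\Psi_1(I_\pm,\theta)+O(h\log k)|\eta_\pm| .
$$
We compute the $k$-th coefficient of $\Psi_1(I_\pm,\cdot)$ from \eqref{green}. On the support of $f_\pm$, the factor $(r_</r_>)^k$ differs by $O(kh)$ from its value on the corresponding circle. Since $kh\log k=o(1)$, we find
$$
\dot a_+=-\tfrac i2a_+-\tfrac i2q^ka_-+o(1)\sqrt E,\qquad\dot a_-=\tfrac i2q^ka_+-\tfrac i2a_-+o(1)\sqrt E .
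$$
Thus $\dot b=\frac12(q^k-i)b+o(1)\sqrt E$, and
\begin{equation}\label{bb}
\frac d{dt}|b|^2\ge q^k|b|^2-o(1)|b|\sqrt E .
\end{equation}

\emph{The other modes.} Up to a constant, $\frac12\|\eta_\pm\|_{L^2}^2=\int_{\mathcal D_\pm}I\,dx$. The time derivative of this integral is $-\int_{\mathcal D_\pm}\partial_\theta\Psi\,dx$. The self-interaction terms vanish by antisymmetry, and the radial parts drop out. Therefore
$$
\pi\dot E=\iint f_+(x)f_-(x')\,\partial_\theta\mathcal G(x,x')\,dx\,dx' .
$$
The supports of $f_+$ and $f_-$ are at distance of order $1/k$. Moving $x$ and $x'$ radially to the circles $I=I_\pm$ changes the kernel by at most $Ch/(|\theta-\theta'|^2+k^{-2})$. By Schur's test the resulting error is $O(kh)E$. Using \eqref{green}, and the fact that only multiples of $k$ occur, we get
\begin{equation}\label{EE}
\dot E=2\sum_{j>0}q^j\im\big(\overline{a_+^j}a_-^j\big)+o(1)E\le\tfrac12q^k|b|^2+(q^{2k}+o(1))E .
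\end{equation}
Here we used $|b|^2=|a_+|^2+|a_-|^2+2\im(\bar a_+a_-)\ge4\im(\bar a_+a_-)$.

\emph{Conclusion.} Initially $E=|b|^2=\delta^2/2$. At a first time when $E=2|b|^2$, \eqref{bb} and \eqref{EE} would give
$$
\frac d{dt}\big(2|b|^2-E\big)\ge\big(\tfrac32e^{-1}-2e^{-2}-o(1)\big)|b|^2>0,
$$
which is impossible. So $E<2|b|^2$ up to $t_*$, and \eqref{bb} yields $|b|^2\ge\frac12\delta^2e^{t/3}$. Since $|b|\le2h\le1$, we conclude that $t_*\le C\log(1/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The function $\partial_\theta\eta_\pm$ vanishes in every interval of length $2\pi/k$. At time $t_*$, one of the two therefore has $C^\ep$ seminorm at least $(k/2\pi)^\ep(\log k)^{-2}$, which tends to infinity. Also $\|\omega_0\|_{L^p}=A(2\pi/k)^{1/p}$. It remains to choose the parameters.

In the first case take $A_k=\inf_{p\ge1}\Theta(p)k^{1/p}$. Since $pk^{1/p}\ge e\log k$ and $\Theta(p)/p\to\infty$, we have $A_k/\log k\to\infty$. Let $\delta_k=\exp(-\sqrt{A_k\log k})$. Then $\delta_kk^n\to0$ for every $n$, and $t_*\le C\sqrt{\log k/A_k}\to0$.

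In the second case take $A_k=k^{1/p}$ and $\delta_k=\exp(-k^{1/s})$. Then $\delta_kk^n\le\delta_k^{1/2}C^nn!^s$, and $t_*\le Ck^{1/s-1/p}\to0$.
\end{proof}

In the first case, \eqref{H1} holds uniformly in $k$, with $\inf m_0$ bounded below. It suffices to take $\nabla^\perp(I-\delta_k\cos k\theta)$, cut off near the unit circle, together with a field supported away from that circle. In the second case, the data are carried by $z_0=(2I+2\delta_k\cos k\sigma)^{1/2}e^{i\sigma}$ with $I=(1+3y)/4$ and $\mu=1+A_k1_{\{I_-<I<I_+\}}$. They satisfy \eqref{mu} and \eqref{gev} uniformly in $k$, with $n!^s$ in place of $n!^p$. So Theorems \ref{T4} and \ref{T5} both fail under these weaker hypotheses.

\section{Appendix}

The first lemma extends the commutator estimate in the appendix of \cite{HH} to unbounded functions.

\begin{lemma}\label{L4}
The function $c_n=Y\,\phi_n*g-\phi_n*(Yg)$ satisfies, uniformly in $n$,
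$$
\|\Delta_qc_n\|_{L^\infty}\le C\theta_q2^{-q\ep}\|Y\|_{C^\ep}\|g\|_\Theta .
$$
\end{lemma}

\begin{proof}
Normalize both norms to $1$. By \eqref{conv}, $|c_n|\le C2^{-n\ep}\theta_n$. For $|x-x'|\le2^{-n}$, write $c_n(x)-c_n(x')$ as
$$
(Y(x)-Y(x'))\,\phi_n*g(x)+\int\big(\phi_n(x-y)-\phi_n(x'-y)\big)(Y(x')-Y(y))g(y)\,dy .
$$
By \eqref{conv} again, this is at most $C\theta_n|x-x'|^\ep$. So $\|c_n\|_{C^\ep}\le C\theta_n$, and
$$
\|\Delta_qc_n\|_{L^\infty}\le C\theta_n2^{-\ep\max(q,n)}\le C\theta_q2^{-q\ep}.\qedhere
$$
\end{proof}

The identity \eqref{diff} below and the use of complex deformations of the curve are classical; see \cite{S} for a recent application to vortex patches.

\begin{proof}[Proof of Lemma \ref{L3}]
Let $d=|y-y'|$ and $\xi=\sigma'-\sigma\in[-\pi,\pi]$. For $r$ small, all $z$ in the ball are uniformly bi-Lipschitz, and $z_\sigma(\cdot,y')$ is bounded in $H\subset C^{1/2}$. Hence
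$$
|z(\sigma,y)-z(\sigma',y')|\ge\frac{|\xi|+d}{C_0},\qquad z(\sigma,y)-z(\sigma',y')=-\xi z_\sigma(\sigma',y')+O(d+|\xi|^{3/2}).
$$
It follows that
$$
\Big|\frac{z_\sigma(\sigma',y')}{z(\sigma,y)-z(\sigma',y')}+\frac{1_{\{|\xi|>d\}}}\xi\Big|\le C_0\Big(\frac d{\xi^2+d^2}+|\xi|^{-1/2}\Big).
$$
Truncated Hilbert transforms are uniformly bounded on $L^2(\TT)$. By Schur's test, so is $\cC=\cC_{yy'}$.

Let $\cC'$ be the operator with kernel $-\frac1{2\pi i}z_\sigma(\sigma',y')\,(z(\sigma,y)-z(\sigma',y'))^{-2}$. By Schur's test, its norm on $L^2$ is at most $C_0/d$. Put $g^\sharp=g_\sigma/z_\sigma(\cdot,y')$. Integration by parts gives
\begin{equation}\label{diff}
\cC'g=\cC g^\sharp,\qquad\partial_\sigma\cC g=z_\sigma(\cdot,y)\,\cC'g,\qquad\partial_\sigma\cC'g=z_\sigma(\cdot,y)\,\cC'g^\sharp .
\end{equation}
Thus $\cC$ and $d\,\cC'$ are bounded on $H$. Since $H$ is an algebra,
$$
\|\partial_\sigma\cC g\|_H\le C_0\|\cC'g\|_H\le C_0\min\big(\|g\|_{H^2},\,\|g\|_H/d\big).
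$$
Finally, for smooth $g$ and $\varphi$, the integral $\int\varphi\,\cC g$ is holomorphic in $z$. Together with the uniform bounds, this gives holomorphy in operator norm.
\end{proof}

\end{document}
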